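\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\eR}{\epsilon_R}
\newcommand{\tv}{\tilde v}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dg}{\dagger}
\begin{document}

\title{Optical Dielectric Function of a Nearly Homogeneous Solid:\\ Proof of Exactness at Large Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For jellium coupled to optical phonons, with $N$ electron species and smooth interactions, we determine the zero-temperature optical dielectric function as $N\to\infty$. The calculation starts from the fermionic Hamiltonian and its true ground state. It holds in any dimension, in the thermodynamic limit, and at any coupling for which the net static interaction is repulsive. We prove that the absorption is exactly that of two RPA excitations, with the particle-hole continuum included. In three dimensions the limiting conductivity extends below the phonon frequency and vanishes as $\omega^4$.
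\end{abstract}

\maketitle

\section{INTRODUCTION}

Setlur and Chang~\cite{SC} computed the optical dielectric function of jellium with one phonon branch by replacing the electrons with bosons. They argued, without proof, that the result is exact whenever the random phase approximation (RPA) is. Their formula keeps only two collective roots of the RPA dielectric function. Formulas that include the particle-hole continuum go back to the diagram summations of Ron and Tzoar~\cite{RT}. Later work treats the polaron gas at weak electron-phonon coupling~\cite{TD,Klimin} and formal $1/N$ expansions of the conductivity~\cite{largeN}. None of these calculations bounds the omitted terms.

Rigorous results on the RPA concern the gas without phonons. They give its energy, excitations and dynamics on a fixed torus~\cite{torus}, and its energy in the thermodynamic limit~\cite{TL}. Rigorous response theory at zero temperature covers gapped systems, semimetals and one dimension~\cite{response}. We know of no proof of an optical absorption formula for an interacting electron-phonon system with an extended Fermi surface.

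In this article we give such a proof. The limit is that of many electron species, in which ring diagrams formally dominate at every wave vector. The limiting expression is of the Ron--Tzoar type, and we claim no priority for its form. What is new is that it is the limit of the true Kubo function, uniformly in the volume and with no smallness condition on the couplings. This establishes a corrected form of the claim of Ref.~\cite{SC}. We also extract the low-frequency absorption, which the two-root formula misses. The theorem requires smooth momentum cutoffs, gives no rate of convergence, and does not treat high density at fixed $N$.

The tools we borrow are fluctuation operators~\cite{HL}, the double commutator of Bogoliubov's inequality~\cite{DLS}, the pull-through formula~\cite{Fr}, coupling-constant integration of the ring energy~\cite{GB}, and the force-force form of the Kubo formula~\cite{GW}.

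\section{Model Hamiltonian}

\subsection{The model and the result}

We place $N$ species of electrons on a $d$-dimensional torus of volume $V=L^d$ and set $\hbar=1$. The Hamiltonian is
\begin{equation}
H=T+\sum_q\Omega_qb_q^\dg b_q+\frac12\sum_qv_q\rho_{-q}\rho_q+\sum_qM_q\rho_{-q}A_q ,
\end{equation}
where $A_q=b_q+b^\dg_{-q}$ and
\begin{equation}
T=\sum_{k,\alpha}\xi_k:\!a^\dg_{k\alpha}a_{k\alpha}\!:,\qquad
\rho_q=\frac1{\sqrt{NV}}\sum_{k,\alpha}\theta_k\theta_{k+q}:\!a^\dg_{k\alpha}a_{k+q,\alpha}\!: .
\end{equation}
Here $\alpha=1,\dots,N$ and $\xi_k=(k^2-k_F^2)/2m$. The Fermi sea has occupation $n_k=1$ for $\xi_k<0$ and $n_k=0$ otherwise. Colons subtract the mean in the Fermi sea, so $T\ge0$ and the neutralizing background is included.

The functions $v,M,\Omega,\theta$ are real, even and smooth, with $\Omega_q\ge\Omega_0>0$. Both $v$ and $M$ vanish for $|q|\ge q_0$. The cutoff $\theta$ has compact support and equals $1$ for $|k|\le k_F+q_0$; it drops out of the answer. The only condition on the strength of the couplings is
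\begin{equation}
2M_q^2/\Omega_q\le c_0v_q\qquad\text{for some }0<c_0<1.\label{stab}
\end{equation}
Every polar crystal satisfies it, with $c_0=1-\epsilon_\infty/\epsilon_0$, when the Coulomb and Fr\"ohlich couplings are given a common cutoff. With $w=v-2M^2/\Omega$ and $B_q=b_q+M_q\rho_q/\Omega_q$ we have
\begin{equation}
H=T+W,\qquad W=\sum_q\Big(\tfrac12w_q\rho_q^\dg\rho_q+\Omega_qB_q^\dg B_q\Big)\ge0,\qquad M^2+v^2\le Cw .
\end{equation}

Let $\Psi$ be any normalized ground state of definite total momentum, either in Fock space or at the particle number of the Fermi sea. Only finitely many modes interact, so $\Psi$ exists and is a Schwartz function of the phonon coordinates. We write $\av{X}=\av{\Psi,X\Psi}$, $K=H-\av H$ and $\tau_tX=e^{iHt}Xe^{-iHt}$. Limits are taken along \emph{any} sequence with $N\to\infty$ and $L\to\infty$, so the thermodynamic limit may be taken first. Constants $C$ do not depend on $N$ or $L$.

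Let $P=\sum k_1a^\dg_{k\alpha}a_{k\alpha}$, so that the current is $eP/m$. Let $V\mu$ be the spectral measure of $K$ in the vector $P\Psi$. For $\operatorname{Im}z>0$ the optical dielectric function is
\begin{equation}
\epsilon(z)=1-\frac{\omega_p^2}{z^2}+\frac{4\pi e^2}{m^2z^2}\,\Pi(z),\qquad
\Pi(z)=\frac iV\int_0^\infty\! e^{izt}\av{[\tau_tP,P]}\,dt=\int\frac{2\omega\,\mu(d\omega)}{\omega^2-z^2}.\label{eps}
\end{equation}
The Drude term $\omega_p^2$ is $4\pi e^2/m$ times the density, and is of order $N$. All absorption at nonzero frequency comes from $\Pi$, which will turn out to be of order one.

We abbreviate $\int_q=\int d^dq/(2\pi)^d$, $\int_\nu=\int_{\mathbb R}d\nu/2\pi$ and $\Delta=\xi_{k+q}-\xi_k$. A prime on $\int_k'$ restricts to $n_k=1$, $n_{k+q}=0$. The RPA functions of $(q,z)$ are
\begin{equation}
\chi=\int_k'\frac{2\Delta}{\Delta^2-z^2},\qquad D=\frac{2\Omega_q}{\Omega_q^2-z^2},\qquad \tv=v-M^2D,\qquad \eR=1+\tv\chi .
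\end{equation}
Under $\int_\nu$ they are evaluated at $z=i\nu$, where $w\le\tv\le v$ and $\eR\ge1$. For $q\neq0$ the response matrix of $(\rho,A)$ is
\begin{equation}
G=\begin{pmatrix}\chi^{-1}+v&M\\ M&D^{-1}\end{pmatrix}^{-1},\qquad
G_{\rho\rho}=\frac\chi\eR,\quad G_{\rho A}=-MD\frac\chi\eR,\quad G_{AA}=D+M^2D^2\frac\chi\eR.\label{G}
\end{equation}
The matrix $G^{-1}$ has negative definite imaginary part for $\operatorname{Im}z^2>0$ and is positive definite for $z^2<0$. Hence $\eR=\chi D\det G^{-1}$ has no zeros in $\operatorname{Im}z>0$, and
\begin{equation}
G(q,z)=\int_{(0,\infty)}\frac{2\omega\,S(q,d\omega)}{\omega^2-z^2}
\end{equation}
for a positive matrix-valued measure $S$. Its mass $\int_\nu G$ is bounded in $q$. It carries both the collective poles and the continuum. With $*$ denoting convolution in frequency, put
\begin{equation}
\Gamma=\int_qq_1^2M_q^2\,\big(S_{\rho\rho}*S_{AA}-S_{\rho A}*S_{\rho A}\big).\label{Gamma}
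\end{equation}
Positivity of $S$ and the Cauchy--Schwarz inequality give $\Gamma\ge0$.

\medskip\noindent\textbf{Theorem.} \emph{In every dimension $d\ge1$, the measure $\omega\mu(d\omega)$ converges weakly on $[0,\infty)$ to the finite measure $\Gamma(d\omega)/\omega$. Hence, for $\operatorname{Im}z>0$,}
\begin{equation}
\Pi(z)\to\int\frac{2\,\Gamma(d\omega)}{\omega(\omega^2-z^2)} .\label{main}
\end{equation}
\emph{At $z=iy$ the limit equals}
\begin{equation}
\frac1{2y^2}\int_qq_1^2M_q^2\int_\nu\frac{[D(i\nu)-D(i\nu+iy)]\,[\chi(i\nu)-\chi(i\nu+iy)]}{\eR(i\nu)\,\eR(i\nu+iy)} .\label{closed}
\end{equation}

The force on the electrons is quadratic in $\rho$ and $A$, so we must justify Wick's theorem for its correlation function in a gapless system of arbitrary size. The main danger is a rare local event, of probability $1/N$, that excites a finite fraction of the species. Such events would contribute at order one. We first show that they are invisible in linear response, so that their weight must sit at zero frequency. An energy comparison then excludes that weight.

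\subsection{Fluctuation variables}

A \emph{variable} is an operator
\begin{equation}
\eta=\frac1{V\sqrt N}\sum_{k,k',\alpha}f(k,k'):\!a^\dg_{k\alpha}a_{k'\alpha}\!:+\frac1{\sqrt V}\sum_q\big(f_-(q)b_q+f_+(q)b^\dg_{-q}\big)
\end{equation}
with smooth, compactly supported coefficients. A family of variables is \emph{bounded} if the supports lie in one compact set and each derivative of the coefficients is uniformly bounded. We write $\eta(x)$ for the translate by $x$. Estimates for products of variables will be uniform over bounded families and over translations of each factor.

Examples are $\rho[\phi]=V^{-1/2}\sum\phi_q\rho_q$ with $\phi\in C_c^\infty$, and likewise $b[\phi]$, $A[\phi]$ and $B[\phi]$. We also need $U[\phi]=\rho[v\phi]+A[M\phi]$ and the potential $U=U[1]$.

Let $\psi_\alpha(x)=V^{-1/2}\sum_k\Theta_ke^{ikx}a_{k\alpha}$ with a sufficiently wide smooth cutoff $\Theta$. By Fourier transformation of $f$, the electronic part of $\eta$ is an integral of the operators $N^{-1/2}\sum_\alpha:\!\psi^\dg_\alpha(x)\psi_\alpha(y)\!:$ against a weight of bounded $L^1$ norm. Its norm is therefore at most $C\sqrt N$.

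The commutator of two one-body operators is a one-body operator. For $\eta(x)$ and $\eta'(y)$, its kernel is a sum over an intermediate momentum $p$ of a smooth function times $e^{ip(x-y)}$. By summation by parts it decays faster than any power of the torus distance $|x-y|$, as do all its derivatives. Subtracting the Fermi-sea mean gives
\begin{equation}
[\eta(x),\eta'(y)]=(1+|x-y|)^{-d-1}\big(c+N^{-1/2}\zeta(x)\big),\label{comm}
\end{equation}
where the number $c$ is bounded and $\zeta$ lies in a bounded family. We denote the $L\to\infty$ limit of the c-number part by $[\eta(x),\eta'(y)]_0$.

The equation of motion is
\begin{equation}
\LL\eta:=[H,\eta]=\LL_0\eta+R_\eta .
\end{equation}
The RPA generator $\LL_0$ replaces $f$ by $(\xi_k-\xi_{k'})f$ and $f_\pm$ by $\pm\Omega f_\pm$, and adds $U[c_f]+\rho[M(f_+-f_-)]$, where
\begin{equation}
c_f(q)=\int_k(n_{k+q}-n_k)\,\theta_k\theta_{k+q}f(k,k+q).
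\end{equation}
Shifting $k$ in the first term shows that $c_f$ is smooth. Its finite-volume Riemann sum $c_f^L$ converges to it with all derivatives. By Eq.~(\ref{comm}) the remainder is
\begin{equation}
R_\eta=U[c_f^L-c_f]+\frac1{2\sqrt N}\int\frac{dy}{(1+|y|)^{d+1}}\big(U\zeta_y+\zeta_yU\big)(y),\label{R}
\end{equation}
with $\zeta_y$ in a bounded family. On coefficients supported in a large fixed ball, $\LL_0$ is bounded in every $C^n$ norm. Hence $\eta_t=e^{it\LL_0}\eta$ is a bounded family for bounded $t$.

\medskip\noindent\textbf{Lemma 1.} \emph{For each $r\ge0$,}
\begin{equation}
\|\eta_1\cdots\eta_r\,\eta\Psi\|\le CN^{r/2}\big(1+\|\eta\Psi\|\big),\qquad N^{-1/2}\|\eta\Psi\|\to0 .
\end{equation}

\noindent\emph{Proof.} The Fermi sea without phonons has energy at most $CV$, so $\av T,\av W\le CV$. Since $\Psi$ has definite momentum and $b=B-M\rho/\Omega$, it follows that $\|b[\phi]\Psi\|\le C$.

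Let $Y_u=\prod_{i=1}^jb[e^{-u\Omega}\phi_i]$. Differentiating $e^{-uK}Y_u\Psi$ and using $[H,b_q]=-\Omega_qb_q-M_q\rho_q$ gives
\begin{equation}
Y_0\Psi=-\int_0^\infty du\,e^{-uK}\sum_i\rho[Me^{-u\Omega}\phi_i]\prod_{l\ne i}b[e^{-u\Omega}\phi_l]\,\Psi .
\end{equation}
The functions $e^{u(\Omega_0/2-\Omega)}\phi_i$ form a bounded family, so induction yields $\|Y_0\Psi\|\le CN^{(j-1)/2}$. Normal ordering of $X^\dg X$ extends this to any product $X$ of $j$ phonon creation and annihilation operators. Electronic parts commute with the phonons, and can be moved to the left and replaced by their norms. If no phonon factor occurs, we keep the last electronic factor acting on $\Psi$. This proves the first bound.

For the second, split $\psi=p+h$ into modes with $n_k=0$ and $n_k=1$. Each of the four pieces of $:\!\psi^\dg\psi\!:$, or its adjoint, ends on the right in $p$ or $h^\dg$. Passing to the adjoint costs a bounded commutator. Thus for every $\delta>0$,
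\begin{equation}
\frac{\|\eta\Psi\|^2}N\le\frac CN+\frac CN\sum_\alpha\big(\|p_\alpha\Psi\|^2+\|h^\dg_\alpha\Psi\|^2\big)
\le\frac CN+\frac CV\,\#\{k:|\xi_k|\le\delta\}+\frac{C\av T}{NV\delta}.
\end{equation}
Let $N,L\to\infty$ and then $\delta\to0$. $\square$

\medskip
A \emph{term} is an operator $N^{-s/2}\int\eta_1(x_1)\cdots\eta_r(x_r)\,d\kappa$ with $s\geq0$. Here $\kappa$ is a complex measure of bounded total variation, and the variables, which may depend on the integration point, lie in a bounded family. The \emph{weight} of the term is $r-s$. It is \emph{small} if $s\ge1$ or if the total variation of $\kappa$ tends to zero. We use the same words for finite sums of terms, the weight being the largest that occurs. For example, $R_\eta$ is small and has weight $1$.

The Leibniz rule, Eqs.~(\ref{comm})--(\ref{R}) and Lemma 1 give three rules.
\begin{enumerate}
\item[(i)] $\LL$ does not raise the weight, and it preserves smallness.
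\item[(ii)] If $X$ and $Y$ have weights $a$ and $b$, then $[X,Y]$ and $\int dx\,[X(x),Y]$ have weight at most $a+b-2$. They are small if $X$ or $Y$ is.
\item[(iii)] A term of weight at most $0$ has bounded expectation, and this tends to zero if the term is small.
\end{enumerate}
The integral in (ii) causes no factor of $V$, because every summand contains the integrable factor in Eq.~(\ref{comm}).

\subsection{Response of the variables}

The double commutator
\begin{equation}
(X,Y):=\av{[X^\dg,\LL Y]}=\av{X\Psi,KY\Psi}+\av{Y^\dg\Psi,KX^\dg\Psi}
\end{equation}
is a positive semidefinite form, invariant under $\tau_t$. By the three rules, $(\eta,\eta)\le C$, and
\begin{equation}
(Z,Z)\to0\quad\text{for every small }Z\text{ of weight }1.\label{ZZ}
\end{equation}
Duhamel's formula reads
\begin{equation}
\tau_t\eta-\eta_t=i\int_0^t\tau_{t-u}R_{\eta_u}\,du.\label{duh}
\end{equation}
By Eq.~(\ref{ZZ}) and the Cauchy--Schwarz inequality, $(\eta',\tau_t\eta-\eta_t)\to0$.

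The time derivative of $\av{[\tau_t\eta,\eta'^\dg]}$ is $-i(\eta',\tau_t\eta)$, which is bounded uniformly in $t$. By rule (iii), $-i(\eta',\eta_t)$ tends to $i[\LL_0\eta_t,\eta'^\dg]_0$, and the initial values also converge. Hence $\av{[\tau_t\eta,\eta'^\dg]}\to[\eta_t,\eta'^\dg]_0$. Dominated convergence gives, for $\operatorname{Im}z>0$,
\begin{equation}
\GG^{N,L}_{\eta\eta'}(z):=i\int_0^\infty e^{izt}\av{[\tau_t\eta,\eta'^\dg]}\,dt\ \to\ \GG_{\eta\eta'}(z),\qquad
\GG_{(z+\LL_0)\eta,\eta'}=-[\eta,\eta'^\dg]_0 .\label{lin}
\end{equation}
At fixed $q=k'-k$, the generator $\LL_0$ is a multiplication operator plus a perturbation of rank two. The resolvent identity therefore solves the last equation for large $|z|$, and analyticity extends the solution to $\operatorname{Im}z>0$:
\begin{gather}
\GG_{\eta\eta'}=\int_q\Big\{g_{\eta\eta'}-\frac1\eR\Big[\tv\,g_{\eta\rho}g_{\rho\eta'}+M(g_{\eta\rho}g_{A\eta'}+g_{\eta A}g_{\rho\eta'})-M^2\chi\,g_{\eta A}g_{A\eta'}\Big]\Big\},\label{RPA}\\
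g_{\eta\eta'}=\int_k\frac{(n_k-n_{k+q})(f\bar f')(k,k+q)}{\Delta-z}+\frac{f_-\bar f'_-}{\Omega_q-z}+\frac{f_+\bar f'_+}{\Omega_q+z}.
\end{gather}
The subscripts $\rho$ and $A$ stand for $(f,f_-,f_+)=(\theta\theta,0,0)$ and $(0,1,1)$. For these variables Eq.~(\ref{RPA}) reproduces Eq.~(\ref{G}).

Commutators do not detect static fluctuations, so Eq.~(\ref{lin}) only bounds variances from below. Call a bounded family \emph{tight} if
\begin{equation}
\lim_{\delta\to0}\,\limsup_{N,L}\,\sup_\eta\big(\|1_{K\le\delta}\,\eta\Psi\|+\|1_{K\le\delta}\,\eta^\dg\Psi\|\big)=0 .
\end{equation}
Tightness is preserved by adjoints and linear combinations, and is unaffected by translations. It implies $\|\eta\Psi\|\le C$, since $\|1_{K>\delta}\,\eta\Psi\|^2\le(\eta,\eta)/\delta$.

\medskip\noindent\textbf{Lemma 2.} \emph{For every variable,}
\begin{equation}
\liminf\av{\eta^\dg\eta}\ge\NN(\eta):=\frac1\pi\int_0^\infty\operatorname{Re}\GG_{\eta\eta}(i\nu)\,d\nu-\frac12[\eta,\eta^\dg]_0 .
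\end{equation}
\emph{If $\av{\eta^\dg\eta}\to\NN(\eta)<\infty$, then $\eta$ is tight.}

\noindent\emph{Proof.} Let $\sigma$ be the average of the spectral measures of $K$ in $\eta\Psi$ and $\eta^\dg\Psi$. Then $\operatorname{Re}\GG^{N,L}_{\eta\eta}(i\nu)=\int2\omega\,\sigma(d\omega)/(\omega^2+\nu^2)\le C/\nu^2$, and
\begin{equation}
\av{\eta^\dg\eta}+\frac12\av{[\eta,\eta^\dg]}-\frac1\pi\int_\delta^\infty\operatorname{Re}\GG^{N,L}_{\eta\eta}(i\nu)\,d\nu
=\int\Big(1-\frac2\pi\arctan\frac\omega\delta\Big)\sigma(d\omega)\ge\frac12\sigma([0,\delta]).
\end{equation}
Take the limit using Eq.~(\ref{lin}), and then let $\delta\to0$. $\square$

\subsection{Absence of static fluctuations}

\noindent\textbf{Lemma 3.} \emph{Every phonon variable is tight, and so is $\rho[\phi]$ if $|\phi|^2\le Cw$. In particular $U$ and $\rho[M]$ are tight.}

\noindent\emph{Proof.} We bound $\av T$ and $\av W$ from below, and then show that the two bounds exhaust the energy.

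\emph{Kinetic energy.} For $I$ orthonormal orbitals and arbitrary vectors $\Phi_\alpha$,
\begin{equation}
\sum_{i=1}^I\Big\|\sum_\alpha a^\dg_{i\alpha}\Phi_\alpha\Big\|^2\le(N+I-1)\sum_\alpha\|\Phi_\alpha\|^2 .\label{pauli}
\end{equation}
Indeed, the operator matrix $\mathsf B=(a^\dg_{i\alpha})$ has $(\mathsf B\mathsf B^\dg)_{ij}=N\delta_{ij}-E_{ji}$, where $E_{ji}=\sum_\alpha a_{j\alpha}a^\dg_{i\alpha}$. The $E_{ji}$ generate a representation of $\mathfrak{gl}(I)$ whose highest weights satisfy $\ell_r\ge0$. The quadratic Casimir operator has the standard eigenvalues $\sum_r\ell_r(\ell_r+I+1-2r)$. With $e_{ij}$ the matrix units, $2\sum e_{ij}\otimes E_{ji}$ is the Casimir operator of the tensor product with $\mathbb C^I$ minus those of the two factors. Adding a box in row $r$ therefore gives $\sum e_{ij}\otimes E_{ji}$ the eigenvalue $\ell_r+1-r\ge1-I$. This proves Eq.~(\ref{pauli}).

Let $\gamma\in C_c^\infty$ be real and supported outside the Fermi ball, with $\gamma^2\le\xi$. Put $p_\alpha=V^{-1/2}\sum_k\gamma_ka_{k\alpha}$. The part of $\av T/V$ from outside the ball is at least $\sum_\alpha\|p_\alpha\Psi\|^2$.

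Choose real functions $u_i$, smooth and compactly supported in the open ball, that form an orthonormal basis for $\int_k$ on the ball. Let $\beta_i$ be the variable with $f(k,k')=u_i(k)\gamma_{k'}$. For fixed $I$, the finite-volume Gram matrix of $u_1,\dots,u_I$ tends to the identity. Equation~(\ref{pauli}) with $\Phi_\alpha=p_\alpha\Psi$, followed by Lemma 2, gives
\begin{equation}
\liminf\sum_\alpha\|p_\alpha\Psi\|^2\ge\sum_{i\le I}\NN(\beta_i)
=-\int_q\int_\nu\frac\tv\eR\operatorname{Re}\sum_{i\le I}\Big(\int_k\frac{u_i(k)\gamma_{k+q}}{\Delta-i\nu}\Big)^2 .
\end{equation}
The partial sums are bounded by $C/(1+\nu^2)$. As $I\to\infty$, Parseval's identity turns the sum into $\int_k'\gamma_{k+q}^2(\Delta-i\nu)^{-2}$.

Now let $\gamma^2$ tend to $\xi$ outside the ball. Exchanging particles and holes gives the same bound for the part of $\av T/V$ from inside the ball, with $|\xi_k|$ in place of $\xi_{k+q}$. The two weights add up to $\Delta$. The integrands are dominated by $C\Delta/(\Delta^2+\nu^2)$, so
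\begin{equation}
\liminf\frac{\av T}V\ge e_T:=-\int_q\int_\nu\frac\tv\eR\int_k'\frac{\Delta(\Delta^2-\nu^2)}{(\Delta^2+\nu^2)^2}
=-\frac12\int_q\int_\nu\frac\tv\eR\,(\chi+\nu\partial_\nu\chi).\label{eT}
\end{equation}

\emph{Interaction energy.} For $|\phi|^2\le Cw$ in the first formula and any $\phi$ in the second, Eq.~(\ref{RPA}) gives
\begin{equation}
\NN(\rho[\phi])=\int_q|\phi|^2\int_\nu\frac\chi\eR,\qquad
\NN(B[\phi])=\int_q|\phi|^2M^2\int_\nu\frac\chi\eR\operatorname{Re}\Big(\frac1{\Omega-i\nu}-\frac1\Omega\Big)^2 .
\end{equation}
A continuous nonnegative weight can be approximated from below by squares of test functions. Applying this to $w$ and $\Omega$, and using Lemma 2, we obtain
\begin{equation}
\liminf\frac{\av W}V\ge e_W:=\frac12\int_q\int_\nu\frac\chi\eR\,(\tv-\nu\partial_\nu\tv).\label{eW}
\end{equation}
Adding the two bounds and integrating by parts in $\nu$,
\begin{equation}
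e_T+e_W=-\frac12\int_q\int_\nu\nu\,\partial_\nu\ln\eR=\frac12\int_q\int_\nu\ln\eR .
\end{equation}

\emph{Upper bound.} Let $e_{N,L}(\lambda)$ be the ground-state energy per volume of $\lambda T+W$ for $\lambda\ge1$. This is the same model with mass $m/\lambda$, and its Lindhard function is $\chi_\lambda(i\nu)=\lambda^{-1}\chi(i\nu/\lambda)$. Put
\begin{equation}
e(\lambda)=\frac12\int_q\int_\nu\ln(1+\tv\chi_\lambda).
\end{equation}
The function $e_{N,L}$ is concave, and its derivative equals $\av T/V\ge0$ for almost every $\lambda$. Since $\lambda\partial_\lambda\chi_\lambda=-\chi_\lambda-\nu\partial_\nu\chi_\lambda$, Eq.~(\ref{eT}) says that $\liminf e_{N,L}'(\lambda)\ge e'(\lambda)$.

The Fermi sea is a trial state for every $\lambda$, and gives $\limsup e_{N,L}(\lambda)\le e_\infty:=\frac12\int_qv\int_\nu\chi$. By Fatou's lemma, for any $\Lambda>1$,
\begin{equation}
\limsup e_{N,L}(1)\le e_\infty-\int_1^\Lambda e'(\lambda)\,d\lambda=e(1)+e_\infty-e(\Lambda).
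\end{equation}
Rescaling $\nu$ by $\Lambda$ and using dominated convergence shows that $e(\Lambda)\to e_\infty$. Therefore $\limsup\av H/V\le e(1)=e_T+e_W$.

\emph{Conclusion.} If $|\phi|^2\le Cw$, write $w=c|\phi|^2+w'$ with $c>0$ and $w'\ge0$. The kinetic energy, the $B$ part of $W$ and the $w'$ part each have a lower limit at least equal to their RPA value. The upper bound then forces $\|\rho[\phi]\Psi\|^2\to\NN(\rho[\phi])$. Splitting $\Omega$ in the same way gives $\|B[\phi]\Psi\|^2\to\NN(B[\phi])$ for every $\phi$. Lemma 2 and $b[\phi]=B[\phi]-\rho[M\phi/\Omega]$ finish the proof. $\square$

\medskip
Tightness now removes the rare events.

\medskip\noindent\textbf{Lemma 4.} \emph{(a) For $\eta$ in a tight family and $r\ge1$, $N^{-r/2}\|\eta_1\cdots\eta_r\eta\Psi\|\to0$.}

\emph{(b) $\LL_0$ maps bounded families to tight families. If $\eta$ is tight, so is $\{\eta_u:|u|\le t\}$. Moreover $\tau_t\eta-\eta_t$ and its adjoint, applied to $\Psi$, tend to zero in norm.}

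\emph{(c) A term of weight at most $2$ with two factors from a tight family has bounded expectation. This tends to zero if the term is small.}

\noindent\emph{Proof.} (a) The squared norm is $\av{\eta\Psi,Z\Psi}$, where $Z=N^{-r}\eta_r^\dg\cdots\eta_1^\dg\eta_1\cdots\eta_r\eta$ is small and has weight $1$. Lemma 1 gives $\|Z\Psi\|\le C$. Splitting the spectrum of $K$ at $\delta$,
\begin{equation}
|\av{\eta\Psi,Z\Psi}|\le C\|1_{K\le\delta}\,\eta\Psi\|+C\delta^{-1/2}(Z,Z)^{1/2}.
\end{equation}
Use Eq.~(\ref{ZZ}) and then let $\delta\to0$.

(b) Since $U$ is tight, part (a) and Eqs.~(\ref{comm}) and (\ref{R}) give $\|R_\eta\Psi\|+\|R_\eta^\dg\Psi\|\to0$. The last claim follows from Eq.~(\ref{duh}). Next, $(\LL_0\eta)\Psi=K\eta\Psi-R_\eta\Psi$ and $\|1_{K\le\delta}K\eta\Psi\|^2\le\delta(\eta,\eta)$, and similarly for the adjoint. So $\LL_0\eta$ is tight, and so is $\eta_u=\eta+i\int_0^u\LL_0\eta_{u'}du'$ when $\eta$ is.

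(c) Move the two tight factors to the two ends of the product. The commutators produced have weight at most $0$, and rule (iii) applies to them. The remaining expectation is bounded by $\|\eta^\dg\Psi\|\,\|Y\eta'\Psi\|$, with $\eta,\eta'$ tight and $Y$ of weight at most $0$. If $Y$ contains a variable, use (a). Otherwise $Y$ is a number, and the claim is immediate. $\square$

\medskip
The spectral measures of a tight variable have bounded mass and bounded first moment, and their limit points have no atom at zero. The limit $\GG_{\eta\eta}$ determines the limiting measure of $\eta^\dg\Psi$ minus the reflection of that of $\eta\Psi$. These two live on opposite open half-lines, so each is determined. By polarization and Lemma 4(b), for tight $\eta=X[\phi]$ and $\eta'=Y[\phi']$ with $X,Y\in\{\rho,A\}$,
\begin{equation}
\av{\eta_t(x)\,\eta'^\dg}\to\int_q\phi_q\bar\phi'_q\,e^{iqx}\int e^{-i\omega t}S_{XY}(q,d\omega).\label{two}
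\end{equation}

\subsection{The current-current correlation function}

The momentum $P$ commutes with every part of $H$ except the electron-phonon coupling. The force is
\begin{equation}
F=i[H,P]=-i\sum_qq_1M_q\rho_{-q}A_q=\int dx\,\eta(x)\eta'(x),\qquad \eta=-\rho[M],\quad\eta'=A[iq_1\phi_0],
\end{equation}
where the even cutoff $\phi_0$ equals $1$ for $|q|\le q_0$. Both variables are Hermitian and tight. A second commutator and Eq.~(\ref{two}) give
\begin{equation}
\frac{(P,P)}V=-\frac1V\sum_qq_1^2M_q\av{\rho_{-q}A_q}\ \to\ \Phi_0:=\int_qq_1^2M_q^2\int_\nu\frac{\chi D}\eR .\label{PP}
\end{equation}

Let $F_t=\int dx\,\eta_t(x)\eta'_t(x)$ be the force evolved in the RPA. Then
\begin{equation}
\tau_tF-F_t=i\int_0^t\tau_{t-u}\mathcal R_u\,du,\qquad \mathcal R_u=\int dx\,\big(R_{\eta_u}\eta'_u+\eta_uR_{\eta'_u}\big)(x).
\end{equation}
The integrand of $\mathcal R_u$ is small and has weight $2$. Each of its terms has two tight factors, namely $U$ and one of $\eta_u,\eta'_u$.

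Applying $\LL$ does not reduce the number of tight factors. It replaces a factor either by its image under $\LL_0$, which is tight, or by a remainder containing $U$. A commutator removes just one factor from each side. Thus $(\mathcal R_u,\mathcal R_u)/V$ is the expectation of small terms of weight at most $2$ with two tight factors. By Lemma 4(c) it tends to zero, uniformly for $|u|\le|t|$. The same count shows $(F,F)\le CV$.

Since $(P,Y)=i\av{[F,Y]}$, the Cauchy--Schwarz inequality and Eq.~(\ref{PP}) yield
\begin{equation}
\frac1V\big|\av{[F,\tau_tF-F_t]}\big|\le\frac{(P,P)^{1/2}}V\Big|\int_0^t(\mathcal R_u,\mathcal R_u)^{1/2}du\Big|\ \to\ 0 .\label{key}
\end{equation}

It remains to evaluate $\av{[F_t,F]}/V$. Put $X_1=\eta_t(x)$, $X_2=\eta'_t(x)$, $Y_1=\eta$ and $Y_2=\eta'$. We have to integrate over $x$ the expectation of
\begin{equation}
[X_1X_2,Y_1Y_2]=X_1Y_1[X_2,Y_2]+[X_1,Y_1]Y_2X_2+X_1[X_2,Y_1]Y_2+Y_1[X_1,Y_2]X_2 .
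\end{equation}
By Lemma 4(c) each commutator may be replaced by its c-number part. The integrand is then bounded by $C(1+|x|)^{-d-1}$. With $C_{ij}=\lim\av{X_iY_j}$, it converges to $2i\operatorname{Im}(C_{11}C_{22}+C_{12}C_{21})$. By Eq.~(\ref{two}) and Plancherel's theorem, $\int dx\,(C_{11}C_{22}+C_{12}C_{21})=\int e^{-i\omega t}\Gamma(d\omega)$. With Eq.~(\ref{key}) this gives
\begin{equation}
\frac{(P,\tau_tF)}V=-\frac iV\av{[\tau_tF,F]}\ \to\ -2\int\sin\omega t\;\Gamma(d\omega),\label{FF}
\end{equation}
and the left side is bounded uniformly in $t$.

We next check that no weight is lost at zero frequency. Let a prime on a response function now denote evaluation at $i\nu+iy$. The convolution theorem gives
\begin{equation}
\Phi(y):=\int\frac{2\omega\,\Gamma(d\omega)}{\omega^2+y^2}=\int_qq_1^2M_q^2\int_\nu\big(G_{\rho\rho}G'_{AA}-G_{\rho A}G'_{\rho A}\big).\label{Phi}
\end{equation}
At $y=0$ the bracket is $\det G=\chi D/\eR$, so $2\int\Gamma(d\omega)/\omega=\Phi_0$. Integrating Eq.~(\ref{FF}) in time from the initial value (\ref{PP}), we find
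\begin{equation}
2\int\omega\cos\omega t\;\mu(d\omega)=\frac{(P,\tau_tP)}V\ \to\ \Phi_0+2\int(\cos\omega t-1)\frac{\Gamma(d\omega)}\omega=2\int\cos\omega t\,\frac{\Gamma(d\omega)}\omega .
\end{equation}
L\'evy's continuity theorem now gives the weak convergence and Eq.~(\ref{main}).

At $z=iy$ the limit (\ref{main}) is $[\Phi(0)-\Phi(y)]/y^2$. Insert Eq.~(\ref{G}) into Eq.~(\ref{Phi}) and symmetrize under $\nu\to-\nu-y$. The $\nu$ integrand of $\Phi(0)-\Phi(y)$ becomes
\begin{equation}
\tfrac12(D-D')\big[G_{\rho\rho}-G'_{\rho\rho}-M^2G_{\rho\rho}G'_{\rho\rho}(D-D')\big]=\frac{(D-D')(\chi-\chi')}{2\,\eR\eR'},
\end{equation}
where we used $1/G_{\rho\rho}=1/\chi+v-M^2D$. This is Eq.~(\ref{closed}), and the theorem is proved. $\square$

\subsection{Absorption}

By the theorem, for $\omega>0$ and in the sense of measures,
\begin{equation}
\operatorname{Im}\epsilon(\omega)\,d\omega\ \to\ \frac{4\pi^2e^2}{m^2}\,\frac{\Gamma(d\omega)}{\omega^4},\qquad \int\frac{\Gamma(d\omega)}\omega=\frac{\Phi_0}2 .
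\end{equation}
Since $\Phi_0>0$ unless $M\equiv0$, phonons produce absorption in every dimension.

For Coulomb and Fr\"ohlich couplings in $d=3$, the cutoffs can be removed from Eq.~(\ref{closed}) after the limit has been taken. Indeed, $q^2M_q^2$ is bounded, $\eR\ge1$, $\int_\nu|D-D'|\le2$ and $|\chi-\chi'|\le C_y\min(1,|q|^{-4})$, so dominated convergence applies.

Finally we find the low-frequency behavior in $d=3$. Below $\Omega_0$ the function $D$ is real and analytic. There $S_{\rho A}=-MD\,S_{\rho\rho}$ and $S_{AA}=M^2D^2S_{\rho\rho}$, and so
\begin{equation}
\Gamma([0,\omega])=\frac12\int_qq_1^2M_q^4\iint_{\nu+\nu'\le\omega}[D(\nu)-D(\nu')]^2\,S_{\rho\rho}(q,d\nu)\,S_{\rho\rho}(q,d\nu').\label{low}
\end{equation}
To leading order, $D(\nu)-D(\nu')=2(\nu^2-\nu'^2)/\Omega_q^3$. The Lindhard function obeys $\operatorname{Im}\chi\le m^2\nu/4\pi|q|$, with equality for $0<|q|<2k_F$ and small $\nu$. For such $q$ the measure $S_{\rho\rho}$ has density $s_q\nu\,(1+o(1))$ near zero, where
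\begin{equation}
s_q=\frac{m^2}{4\pi^2|q|\,\eR(q,0)^2}.
\end{equation}
For $|q|>2k_F$ it vanishes near zero.

To control the $q$ integral, note that the bound on $\operatorname{Im}\chi$ gives $\chi(0)-\chi(i\omega)\le C\omega/|q|$. Since $\chi$ is bounded and $\eR\ge1$ on the imaginary axis, for $|q|\le q_0$ and small $\omega$,
\begin{equation}
S_{\rho\rho}(q,[0,\omega])\le\omega\,[G_{\rho\rho}(0)-G_{\rho\rho}(i\omega)]\le C\omega\,[\chi(0)-\chi(i\omega)+\omega^2]\le C\omega^2/|q| .
\end{equation}
The $q$ integrand of Eq.~(\ref{low}) is therefore at most $C\omega^8$. Dominated convergence and $\iint_{\nu+\nu'\le\omega}\nu\nu'(\nu^2-\nu'^2)^2d\nu\,d\nu'=\omega^8/240$ give
\begin{equation}
\Gamma([0,\omega])=\frac{C_3}{120}\,\omega^8+o(\omega^8),\qquad C_3=\int_{|q|<2k_F}\frac{d^3q}{(2\pi)^3}\,\frac{q_1^2M_q^4s_q^2}{\Omega_q^6}.
\end{equation}
In this integrated sense, and with $N\to\infty$ taken before $\omega\to0$, the conductivity is
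\begin{equation}
\operatorname{Re}\sigma(\omega)=\frac{\omega}{4\pi}\operatorname{Im}\epsilon(\omega)\simeq\frac{\pi e^2C_3}{15\,m^2}\,\omega^4 .
\end{equation}
This absorption comes from the creation of two particle-hole pairs. It has no counterpart in the two-root formula of Ref.~\cite{SC}, nor in the weak-coupling formula of Ref.~\cite{TD}, which starts at the phonon frequency. The high power reflects the cancellation between the two convolutions in Eq.~(\ref{Gamma}). Cancellations of this kind are known for critical Fermi surfaces~\cite{largeN}.

At any finite resolution $z=\omega+i\delta$, Eqs.~(\ref{eps}) and (\ref{main}) also determine the refractive index and the absorption coefficient,
\begin{equation}
n=\operatorname{Re}\sqrt{\epsilon(z)},\qquad \alpha=\frac{2\omega}c\operatorname{Im}\sqrt{\epsilon(z)} .
\end{equation}

\end{document}
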